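\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Quot}{\mathsf{Quot}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\D}{\mathsf D}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\reg}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

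\begin{document}

\title[A Short Proof of Krug's Formula]{A Short Proof of Krug's Formula for Extension Groups on Punctual Quot Schemes of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krug's formula for the derived push-forward, along the Quot--Chow morphism, of the Hom bundle between two tautological bundles on the punctual Quot scheme of a curve. It consists of one Koszul complex, one short exact sequence, and the projection formula. We also recover Krug's results on the tautological functor, on products of duals, and on the cohomology of tautological bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $r\ge 2$ on a smooth projective complex curve $C$. The quotients $E\twoheadrightarrow Q$ of finite length $d$ form a smooth projective variety $\Quot_d=\Quot_d(E)$. Recording the support of $Q$ with multiplicities defines the \emph{Quot--Chow morphism}
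\[
\mu=\mu_d\colon \Quot_d\to C^{(d)}
\]
to the symmetric power. A vector bundle $F$ on $C$ has a \emph{tautological bundle} on either side of $\mu$. The bundle $F^{\llb d\rrb}$ on $\Quot_d$ has fibre $\Ho^0(F\otimes Q)$ at the quotient $Q$, and the bundle $F^{[d]}$ on $C^{(d)}$ has fibre $\Ho^0(F\otimes \reg_D)$ at the divisor $D$.

Euler characteristics of tautological bundles on $\Quot_d$ were determined by Oprea and Sinha \cite{OS}, and cohomology groups for $C=\IP^1$ by Marian, Oprea, and Sam \cite{MOS}. For arbitrary $C$, Krug \cite{Kru} computed the push-forward of $\sHom(F^{\llb d\rrb},G^{\llb d\rrb})$ along $\mu$, and with it the extension groups. Marian and Negu\c{t} \cite{MN2} then gave a second proof of Krug's theorem, and settled the conjectures of \cite{OS,Kru} on wedge powers. The purpose of this note is to show that Krug's theorem needs much less than either proof uses.

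\subsection*{Summary of results}

We prove the main result of \cite{Kru}, which is Theorem 1.5 there.

\begin{theorem}[Theorem \ref{thm:Hom}]\label{thm:main}
Let $d\ge 1$, and let $F$ and $G$ be vector bundles on $C$. Then
\[
R\mu_*\sHom(F^{\llb d\rrb},G^{\llb d\rrb})\cong \sHom(F,G)^{[d]}\,.
\]
Consequently, with $S^{d-1}$ denoting the graded symmetric power,
\[
\Ext^*(F^{\llb d\rrb},G^{\llb d\rrb})\cong \Ext^*(F,G)\otimes S^{d-1}\Ho^*(\reg_C)\,.
\]
\end{theorem}

Our proof applies to complexes and is natural in $F$ and $G$. It therefore also yields \cite[Thm.\ 1.6]{Kru}.

\begin{theorem}\label{thm:functor}
For $d\ge 1$, the functor $T_d=(-)^{\llb d\rrb}\colon \D(C)\to\D(\Quot_d)$ and its right adjoint $R_d$ satisfy $R_d\circ T_d\cong (-)\otimes_\IC S^{d-1}\Ho^*(\reg_C)$.
\end{theorem}

\subsection*{Strategy of the Proof}

We use the nested Quot scheme $N$, which is a $\IP^{r-1}$-bundle $p=(p_1,p_2)\colon N\to C\times\Quot_{d-1}$ and carries a morphism $q\colon N\to\Quot_d$. Writing $L=\reg_p(1)$, we show that
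\begin{equation}\label{eq:two}
Rq_*(p_1^*F^\vee\otimes L^{-1})\cong F^{\llb d\rrb\vee}\quad,\quad
Rp_*(L^{-1}\otimes q^*G^{\llb d\rrb})\cong G\boxtimes\reg_{\Quot_{d-1}}\,.
\end{equation}
So the single bundle $p_1^*F^\vee\otimes L^{-1}\otimes q^*G^{\llb d\rrb}$ pushes forward to $\sHom(F^{\llb d\rrb},G^{\llb d\rrb})$ along $q$, and to $\sHom(F,G)\boxtimes\reg$ along $p$. Pushing both further to $C^{(d)}$ gives Theorem \ref{thm:main}, provided that $R\mu_{d-1*}\reg\cong\reg$. This last fact follows from the theorem for $d-1$ by taking traces.

Let us compare this with the earlier proofs. Krug passes to the variety of full flags of quotients, which requires results of \cite{GS,BGS} on the flatness and the singular fibres of $\mu$. He then identifies a Fourier--Mukai kernel on $C\times C^d\times C$ from a $3\times 3$ diagram of exact triangles, determining the connecting maps by a case analysis with equivariant descent; see \cite[Sect.\ 4 \& 6]{Kru}. Marian and Negu\c{t} construct a categorical action of a shifted quantum loop group, obtain from it a semi-orthogonal decomposition of $\D(\Quot_d)$, and locate the tautological bundles in a block equivalent to $\D(C^{(d-1)}\times C)$; see \cite[Thm.\ 1 \& 2, Sect.\ 1.5]{MN2}. The present argument uses no longer flags, no equivariant sheaves, no commutation relations between functors, and no special fibres of $\mu$. There is also no connecting map to be determined.

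The geometric ingredients are known, although we include their proofs. Both descriptions of $N$ in Section \ref{sect:nested} are in \cite[Sect.\ 2.4]{MN1}. Computing push-forwards from $N$ by a Koszul complex, and using $N$ to lower $d$, are basic tools of \cite{MN2}; see also \cite[Thm.\ 5.6]{Jia} for a general form of the Koszul computation. The triangle \eqref{eq:triangle} is the one-step version of \cite[Lem.\ 5.1]{Kru}. The isomorphism $R\mu_*\reg\cong\reg$, which comes out of our induction, is due to Biswas, Gangopadhyay, and Sebastian \cite{BGS}. What we add is the observation that the two formulas \eqref{eq:two} and the trace already give the theorem.

\subsection*{Structure of the Paper}

Section \ref{sect:basics} contains the definitions. We prove \eqref{eq:two} in Section \ref{sect:nested}, and both theorems in Section \ref{sect:Ext}. Section \ref{sect:further} is not needed for this. It derives the two remaining theorems from the introduction of \cite{Kru}.

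\subsection*{Notation and conventions}

Schemes are of finite type over $\IC$, and $\D(X)$ is the bounded derived category of coherent sheaves. From here on, push-forwards, pull-backs, tensor products, duals, and $\sHom$ are derived. A bundle on $C$ and its pull-back to a product $C\times X$ are often given the same name.

Besides the projection formula, flat base change, and the K\"unneth formula, we need two textbook facts about a smooth projective $X$. If $\rho\colon\IP(\cV)\to X$ is the bundle of rank one quotients of a vector bundle $\cV$ of rank $r$, then
\begin{equation}\label{eq:Pbundle}
\rho_*\reg_\rho(1)\cong\cV\quad,\quad \rho_*\reg\cong\reg\quad,\quad \rho_*\reg_\rho(-j)\cong 0\ \text{ for } 0<j<r\,;
\end{equation}
see \cite[Ex.\ III.8.4]{Har}. Serre duality for $\pr_2\colon C\times X\to X$ is a natural isomorphism
\begin{equation}\label{eq:Serre}
(\pr_{2*}\cW)^\vee\cong\pr_{2*}(\cW^\vee\otimes\omega_C[1])\quad\text{for }\cW\in\D(C\times X)\,;
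\end{equation}
see \cite[Thm.\ 3.34]{Huy}.

\section{Basics on Quot Schemes and Tautological Bundles}\label{sect:basics}

\subsection{Symmetric powers}

For $d\ge1$, the addition map $b\colon C\times C^{(d-1)}\to C^{(d)}$ is finite and flat, and $(\pr_1,b)$ identifies its source with the universal divisor $\Xi\subset C\times C^{(d)}$. For $F\in\D(C)$, put $F^{[d]}:=b_*(F\boxtimes\reg)$. The cohomology of $\reg_{C^{(d-1)}}$ is the permutation invariant part of $\Ho^*(\reg_C)^{\otimes(d-1)}$. Hence the K\"unneth formula gives, naturally in $F$,
\begin{equation}\label{eq:Kunneth}
\Ho^*(C^{(d)},F^{[d]})\cong\Ho^*(F)\otimes S^{d-1}\Ho^*(\reg_C)\,.
\end{equation}

\subsection{Punctual Quot schemes}

For a scheme $U$, let $E_U$ be the pull-back of $E$ to $C\times U$. A $U$-point of $\Quot_d$ is a coherent subsheaf $K\subset E_U$ such that $E_U/K$ is flat over $U$ with fibres of length $d$. Such a $K$ is flat over $U$ with locally free fibres, so it is locally free of rank $r$. At a closed point, we have $\Ext^1(K,E/K)=0$ and $\dim\Hom(K,E/K)=rd$. Thus the projective scheme $\Quot_d$ is smooth of pure dimension $rd$; see \cite[Prop.\ 2.2.8]{HL}. Let
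\[
0\to\cK_d\xrightarrow{\varphi}E\to\cQ_d\to0
\]
be the universal sequence on $C\times\Quot_d$. The morphism $\mu_d$ classifies the zero divisor of $\det\varphi$. For $F\in\D(C)$, put
\[
F^{\llb d\rrb}:=\pr_{2*}(\pr_1^*F\otimes\cQ_d)\,.
\]
If $F$ is a vector bundle, this is a vector bundle of rank $d\cdot\rk F$. Both $\Quot_0$ and $C^{(0)}$ are a point.

\section{Two Views of the Nested Quot Scheme}\label{sect:nested}

\subsection{The projection to $C\times\Quot_{d-1}$}

Fix $d\ge1$, and set
\[
p=(p_1,p_2)\colon N:=\IP(\cK_{d-1})\to C\times\Quot_{d-1}\quad,\quad L:=\reg_p(1)\,.
\]
Then $N$ is smooth of pure dimension $1+r(d-1)+(r-1)=rd$. A $U$-point of $N$ consists of a morphism $x\colon U\to C$, with graph $\Gamma\subset C\times U$, and a chain
\[
K\subset K'\subset E_U
\]
such that $K'\in\Quot_{d-1}(U)$ and $K'/K$ is a line bundle on $\Gamma\cong U$. This line bundle is the pull-back of $L$. The exact sequence
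\begin{equation}\label{eq:ses}
0\to K'/K\to E_U/K\to E_U/K'\to0
\end{equation}
shows that $K\in\Quot_d(U)$. This defines $q\colon N\to\Quot_d$. Since lengths add in \eqref{eq:ses}, the diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@C=4em{
N\ar[rr]^-{q}\ar[d]_{p} && \Quot_d\ar[d]^{\mu_d}\\
C\times\Quot_{d-1}\ar[r]^-{\id\times\mu_{d-1}} & C\times C^{(d-1)}\ar[r]^-{b} & C^{(d)}
}}
\end{equation}
commutes on closed points, and hence commutes.

\begin{lemma}\label{lem:p}
We have $p_*(L^{-1}\otimes q^*G^{\llb d\rrb})\cong G\boxtimes\reg_{\Quot_{d-1}}$, naturally in $G\in\D(C)$.
\end{lemma}

\begin{proof}
Apply $\pr_{2*}(\pr_1^*G\otimes-)$ to the universal instance $U=N$ of \eqref{eq:ses}. By flatness of the universal quotients and base change, the result is an exact triangle
\begin{equation}\label{eq:triangle}
p_1^*G\otimes L\to q^*G^{\llb d\rrb}\to p_2^*G^{\llb d-1\rrb}\to p_1^*G\otimes L[1]\,,
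\end{equation}
natural in $G$. Tensor it with $L^{-1}$ and apply $p_*$. By \eqref{eq:Pbundle}, the first term becomes $G\boxtimes\reg$. The third term becomes zero, because $r\ge2$ gives $p_*L^{-1}\cong0$.
\end{proof}

\subsection{The projection to $C\times\Quot_d$}

Instead of starting with $K'$ and shrinking it at $x$, we can start with $K$ and enlarge it at $x$, subject to staying inside $E$. To make this precise, let
\[
\cA:=\cK_d\otimes\omega_C^{-1}\longrightarrow\cB:=E\otimes\omega_C^{-1}
\]
be the twist of $\varphi$. Let $\rho\colon P:=\IP(\cA^\vee)\to C\times\Quot_d$ be the bundle of lines in $\cA$, and let $Z\subset P$ be the zero scheme of the composition
\[
s\colon\reg_\rho(-1)\to\rho^*\cA\to\rho^*\cB\,.
\]

\begin{lemma}[{\cite[Lem.\ 1]{MN1}}]\label{lem:Z}
There is an isomorphism $N\cong Z$ which identifies $(p_1,q)$ with $\rho_{\mid Z}$, and $L$ with $\reg_\rho(-1)_{\mid Z}$.
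\end{lemma}

\begin{proof}
Fix a $U$-point $(x,K)$ of $C\times\Quot_d$. The graph $\Gamma$ of $x$ is the Cartier divisor pulled back from the diagonal of $C\times C$, so $\reg(\Gamma)_{\mid\Gamma}\cong x^*\omega_C^{-1}$ canonically. Hence $\cA\to\cB$ pulls back to the natural map $K(\Gamma)/K\to E_U(\Gamma)/E_U$ of bundles on $\Gamma\cong U$. Consider the coherent sheaves $K'$ such that
\[
K\subset K'\subset K(\Gamma)\cap E_U\quad\text{and}\quad K'/K\text{ is a line bundle on }\Gamma\,.
\]
A lift of $(x,K)$ to $Z$ is such a $K'$ for which $K'/K$ is a subbundle of $K(\Gamma)/K$, which means that $K(\Gamma)/K'$ is flat over $U$. A lift to $N$ is such a $K'$ for which $E_U/K'$ is flat over $U$; its fibres then have length $d-1$ by \eqref{eq:ses}. In the exact sequences
\begin{gather*}
0\to K(\Gamma)/K'\to E_U(\Gamma)/K'\to (E_U/K)(\Gamma)\to0\,,\\
0\to E_U/K'\to E_U(\Gamma)/K'\to E_U(\Gamma)/E_U\to0\,,
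\end{gather*}
the last terms are flat over $U$. So each of the two conditions is equivalent to flatness of the common middle term. This identifies the two sets of lifts, compatibly with base change. Both $L$ and $\reg_\rho(-1)$ pull back to $K'/K$.
\end{proof}

\begin{prop}\label{prop:q}
We have $q_*(p_1^*F^\vee\otimes L^{-1})\cong F^{\llb d\rrb\vee}$, naturally in $F\in\D(C)$.
\end{prop}

\begin{proof}
The scheme $P$ is smooth of pure dimension $rd+r$, and $Z\cong N$ has dimension $rd$. Hence $s$ is a regular section of the rank $r$ bundle $\rho^*\cB(1)$. Its Koszul complex, twisted by $\reg_\rho(1)$, is a resolution
\[
0\to\rho^*(\wedge^r\cB^\vee)(1-r)\to\dots\to\rho^*(\wedge^2\cB^\vee)(-1)\to\rho^*\cB^\vee\to\reg_\rho(1)\to L^{-1}\to0\,,
\]
where we regard $L^{-1}$ as a sheaf on $P$ by Lemma \ref{lem:Z}. By \eqref{eq:Pbundle}, the functor $\rho_*$ kills all terms with a negative twist. It turns $\rho^*\cB^\vee\to\reg_\rho(1)$ into $\varphi^\vee\otimes\omega_C\colon\cB^\vee\to\cA^\vee$. As $\cQ_d$ is the cone of $\varphi$, we get
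\[
(p_1,q)_*L^{-1}\cong\mathsf{cone}(\varphi^\vee)\otimes\omega_C\cong\cQ_d^\vee\otimes\omega_C[1]\,.
\]
The projection formula and \eqref{eq:Serre} now give
\[
q_*(p_1^*F^\vee\otimes L^{-1})\cong\pr_{2*}\bigl((\pr_1^*F\otimes\cQ_d)^\vee\otimes\omega_C[1]\bigr)\cong F^{\llb d\rrb\vee}\,.\qedhere
\]
\end{proof}

\section{Computation of the Extension Groups}\label{sect:Ext}

\begin{theorem}\label{thm:Hom}
The following hold for all $d\ge 1$.
\begin{enumerate}
\item[(i)] $\mu_{d*}\sHom(F^{\llb d\rrb},G^{\llb d\rrb})\cong\sHom(F,G)^{[d]}$, naturally in $F,G\in\D(C)$.
\item[(ii)] $\mu_{d*}\reg_{\Quot_d}\cong\reg_{C^{(d)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (ii) is trivially true for $d=0$. We assume it for $d-1$, and deduce first (i) and then (ii) for $d$. Using the projection formula for $q$ and for $p$, we have natural isomorphisms
\begin{align*}
\mu_{d*}(F^{\llb d\rrb\vee}\otimes G^{\llb d\rrb})
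&\cong\mu_{d*}q_*\bigl(p_1^*F^\vee\otimes L^{-1}\otimes q^*G^{\llb d\rrb}\bigr)
&&\text{by Proposition \ref{prop:q}}\\
&\cong b_*(\id\times\mu_{d-1})_*p_*\bigl(p_1^*F^\vee\otimes L^{-1}\otimes q^*G^{\llb d\rrb}\bigr)
&&\text{by \eqref{eq:diagram}}\\
&\cong b_*(\id\times\mu_{d-1})_*\bigl((F^\vee\otimes G)\boxtimes\reg_{\Quot_{d-1}}\bigr)
&&\text{by Lemma \ref{lem:p}}\\
&\cong b_*\bigl((F^\vee\otimes G)\boxtimes\reg_{C^{(d-1)}}\bigr)
&&\text{by (ii) for $d-1$.}
\end{align*}
This is (i).

For (ii), let $V:=\reg_C^{\llb d\rrb}$. The trace of $\id_V$ is $d\neq0$, so $\reg_{\Quot_d}$ is a direct summand of $\sHom(V,V)$. By (i), the complex $\mu_{d*}\reg$ is a direct summand of the vector bundle $\reg_C^{[d]}$. It is therefore a vector bundle in degree zero. By generic smoothness, its rank is the number of connected components of a general fibre of $\mu_d$. The fibre over a reduced divisor $x_1+\dots+x_d$ is the image of $\prod_i\IP(E_{\mid x_i})$, so this rank is one. A sheaf of algebras which is locally free of rank one is trivialised by its unit, and (ii) follows.
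\end{proof}

Part (i) and \eqref{eq:Kunneth} prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:functor}]
Adjunction, Theorem \ref{thm:Hom}(i), and \eqref{eq:Kunneth} give
\begin{align*}
\Hom(F,R_dT_dG)\cong\Hom(F^{\llb d\rrb},G^{\llb d\rrb})&\cong\Ho^0\bigl(\sHom(F,G)^{[d]}\bigr)\\
&\cong\Hom\bigl(F,G\otimes_\IC S^{d-1}\Ho^*(\reg_C)\bigr)\,,
\end{align*}
naturally in $F,G\in\D(C)$. We conclude by the Yoneda lemma.
\end{proof}

\section{Further Remarks}\label{sect:further}

\subsection{Products of duals}

The next statement is \cite[Thm.\ 1.3]{Kru}. The filtration argument in its proof is Krug's. Proposition \ref{prop:q} takes the place of his comparison of $\Quot_d$ with the variety of full flags.

\begin{prop}\label{prop:vanish}
For $m\ge1$, consider vector bundles $F_1,\dots,F_m$ on $C$ and positive integers $k_1,\dots,k_m$ with $\sum_i\min\{k_i,\rk F_i\}<r$. Then $\cW_d:=\bigotimes_i\wedge^{k_i}F_i^{\llb d\rrb\vee}$ satisfies $\mu_{d*}\cW_d\cong0$ for all $d\ge 0$.
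\end{prop}

\begin{proof}
We argue by induction, starting from $\cW_0=0$. Let $d\ge1$, and let $\eta\colon\reg\to q_*\reg_N$ be the unit of adjunction. Then $V^\vee\otimes\eta$ is the unit $V^\vee\to q_*q^*V^\vee$. It has a left inverse, since $V^\vee\cong q_*L^{-1}$ is in the image of $q_*$. So $\sHom(V,V)\otimes\eta$ has a left inverse, and so does its direct summand $\eta$. Hence $\cW_d$ is a direct summand of $q_*q^*\cW_d$.

For vector bundles, \eqref{eq:triangle} is a short exact sequence. The duals of these sequences induce a filtration of $q^*\cW_d$ with factors
\[
p^*\Bigl(\bigl(\bigotimes_i\wedge^{j_i}F_i^\vee\bigr)\boxtimes\bigl(\bigotimes_i\wedge^{k_i-j_i}F_i^{\llb d-1\rrb\vee}\bigr)\Bigr)\otimes L^{-\sum_i j_i}\quad,\quad 0\le j_i\le\min\{k_i,\rk F_i\}\,.
\]
By \eqref{eq:Pbundle}, only the factor with all $j_i=0$ survives $p_*$. Thus $p_*q^*\cW_d\cong\reg_C\boxtimes\cW_{d-1}$, and \eqref{eq:diagram} gives $\mu_{d*}q_*q^*\cW_d\cong b_*(\reg_C\boxtimes\mu_{d-1*}\cW_{d-1})\cong0$.
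\end{proof}

\subsection{Cohomology of tautological bundles}

Write $\hat\mu:=\id_C\times\mu_d$. The first formula below is due to \cite{BGS}, and \cite[Thm.\ 1.2]{Kru} deduces the second from it. We obtain the first from Proposition \ref{prop:vanish} and Cramer's rule.

\begin{prop}
For $d\ge1$, we have $\hat\mu_*\cQ_d\cong E\otimes\reg_\Xi$. Hence $\mu_{d*}F^{\llb d\rrb}\cong(E\otimes F)^{[d]}$ for all $F\in\D(C)$.
\end{prop}

\begin{proof}
For $y\in C$, let $\varphi_y$ be the restriction of $\varphi$ to $\{y\}\times\Quot_d$. Its cone is $\reg_y^{\llb d\rrb}$, which is also the cone of $\reg_C(-y)^{\llb d\rrb}\to\reg_C^{\llb d\rrb}$. So, by Proposition \ref{prop:vanish}, the cone $M$ of $\varphi_y^\vee$ satisfies $\mu_{d*}(M^{\otimes j})\cong0$ for $0<j<r$. The source of $\varphi_y^\vee$ is a trivial bundle. Therefore the cone of $(\varphi_y^\vee)^{\otimes(r-1)}$ is an iterated extension of copies of these $M^{\otimes j}$, and $\mu_{d*}$ kills it.

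As this holds for all $y$, the projection formula and Nakayama's lemma show that $\hat\mu_*$ turns $(\varphi^\vee)^{\otimes(r-1)}$ into an isomorphism. The same follows for its direct summand $\wedge^{r-1}\varphi^\vee$. Since $\det\cK_d\cong\hat\mu^*\bigl((\det E)(-\Xi)\bigr)$, it also follows for the adjugate
\[
\psi:=\wedge^{r-1}\varphi^\vee\otimes\det\cK_d\colon\hat\mu^*\bigl(E(-\Xi)\bigr)\to\cK_d\,.
\]
By Cramer's rule, $\varphi\circ\psi$ is the pull-back of the inclusion $E(-\Xi)\subset E$. Using Theorem \ref{thm:Hom}(ii), we conclude that $\hat\mu_*\varphi$ is isomorphic to this inclusion, whose cone is $E\otimes\reg_\Xi$. For the second formula, tensor with $\pr_1^*F$ and push forward to $C^{(d)}$.
\end{proof}

\end{document}
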